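\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\dx}{\partial_x}
\newcommand{\iu}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Od}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\title{Long-Time Dynamics of Colliding mKdV Solitons\\ in a Slowly Varying Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $N$ solitons of the equation $\p_tu=-\dx(\dx^2u+2u^3-bu)$, where $b=V(hx,ht)$ varies slowly but need not be small. We prove that, in every Sobolev space, the solution stays within $O(h^2e^{Cht})$ of a multisoliton whose parameters solve a finite dimensional Hamiltonian system. This holds for times of order $h^{-1}\log(1/h)$, while the scales of the solitons remain apart. Holmer, Perelman and Zworski proved it in $H^2$ for $N=2$ and conjectured it for all $N$. We also remove the restriction on the scales: on any interval $[0,T/h]$, an $O(h^2)$ description persists through all crossings of scales and all repeated collisions. This is new already for $N=2$.
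\end{abstract}

\section{Introduction}
This paper concerns the motion of several solitons of the modified Korteweg-de Vries (mKdV) equation through a slowly varying medium. The model is
\begin{equation}\label{eq:main}
\p_tu=-\dx\left(\dx^2u+2u^3-b(x,t)u\right),\qquad b(x,t)=V(hx,ht),
\end{equation}
where $u$ and $V$ are real and $h>0$ is small.

For $b=0$ the equation has the solitons $\pm Q_c(x-a-c^2t)$, where
\[
Q_c(x)=c\sech(cx),\qquad c>0.
\]
It also has multisolitons \cite{Hi}, in which $N$ such waves with different scales $c_j$ pass through one another and emerge with shifted positions. Over times of order $1/h$ the coefficient $b$ changes the scales by amounts of order one. It can therefore reverse the order of the velocities, so that the same solitons collide many times. The problem is to describe the solution over such times.

Equation \eqref{eq:main} is locally well posed in $H^s(\R)$ for $s\ge2$ by the energy method; see \cite{Ka} and, for variable $b$, \cite{HPZ}. Solutions depend continuously on the data, retain additional regularity, and continue as long as their $H^s$ norm is bounded. Our estimates involve only this norm, so we may and do compute with smooth solutions.

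For $b=0$ the stability of multisolitons is well understood. Maddocks and Sachs \cite{MS} treated the KdV equation by means of its higher conservation laws, and Le Coz and Wang \cite{LW} did the same for the mKdV equation. Koch and Tataru \cite{KT} obtained uniform stability at low regularity. Martel, Merle and Tsai \cite{MMT} treated separating solitons without using integrability.

For one soliton and variable $b$, effective dynamics were derived by Dejak and Jonsson \cite{DJ} for the mKdV equation, and by Dejak and Sigal \cite{DS} and Holmer \cite{Ho} for KdV-type equations. For nonlinear Schr\"odinger equations see \cite{BJ,FGJS,HZ}, the recent work \cite{HM} on gray solitons, and \cite{AFS} on two fast solitons.

The closest work is that of Holmer, Perelman and Zworski \cite{HPZ}. For double soliton data in \eqref{eq:main} they proved an error bound $Ch^2e^{Cht}$ in $H^2$. It holds for times up to a multiple of $h^{-1}\log(1/h)$, provided the two scales stay apart and in a compact range. They conjectured the same result for every $N$, with $H^N$ in place of $H^2$; see also the related numerical study \cite{Po}. To our knowledge no case $N\ge3$ has been proved. Their condition on the scales also allows a pair of solitons to collide at most once. Theorem \ref{thm:1} below proves the conjecture, and Theorem \ref{thm:2} removes this condition on time intervals $[0,T/h]$. We do not treat breathers, or solitons which agree to leading order in both position and scale.

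We follow the scheme of Dejak and Jonsson \cite{DJ}. The solution is split into a modulated wave and a symplectically orthogonal fluctuation, and the fluctuation is controlled by a Lyapunov functional with a correction localized at the wave. Here the functional is the squared Sobolev norm plus one quadratic correction for each soliton. The corrections are exponentially localized without any cutoff, and each is built from a single soliton. A collision then contributes an error which is merely integrable in time, and far apart solitons may have equal scales. We construct the corrections from the linearized B\"acklund transformation \cite{Wa}. The use of such transformations in stability problems goes back at least to \cite{MV,MP}. The subtraction of a profile of size $h^2$ from the fluctuation is taken from \cite{HZ,HPZ}.

\section{Preliminaries, Assumptions, Main Results}
Fix integers $N\ge1$ and $s\ge2$, and polarities $\epsilon_1,\dots,\epsilon_N\in\{\pm1\}$. We assume that $V$ is smooth and that it is bounded together with each of its derivatives. Primes on $b$ denote $x$-derivatives, and we suppress its time argument. The $L^2$ pairing is $\ip\cdot\cdot$, and
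\[
\ip fg_s=\sum_{k=0}^s\ip{\dx^kf}{\dx^kg},\qquad \|f\|_s^2=\ip ff_s .
\]

Equation \eqref{eq:main} has the Hamiltonian form $\p_tu=\dx H_b'(u)$, where $H_b(u)=\frac12\int(u_x^2-u^4+bu^2)\,dx$. The symplectic form is $\ip{\dx^{-1}v_1}{v_2}$. Since $\int Q_c\,dx=\pi$ for every $c$, the tangent vectors to the soliton family have decaying antiderivatives. This is the property on which \cite{DJ} rests, and multisolitons share it.

Let $\cP$ be a partition of $\{1,\dots,N\}$ into \emph{groups}. For $p=(c,a)\in(0,\infty)^N\times\R^N$ put $y_j=c_j(x-a_j)$ and
\[
J_{ij}=\log\frac{|c_i-c_j|}{c_i+c_j}\quad\text{if $i\ne j$ lie in the same group},\qquad J_{ij}=0\quad\text{otherwise}.
\]
Define
\begin{equation}\label{eq:tau}
\tau=\sum_{\sigma\in\{\pm1\}^N}\exp\Big(\frac12\sum_j\sigma_j\big(y_j+\tfrac{\iu\pi}2\epsilon_j\big)+\frac12\sum_{i<j}\sigma_i\sigma_jJ_{ij}\Big),
\end{equation}
\[
\Phi=2\im\log\tau,\qquad q=q_p=\dx\Phi .
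\]
Lemma \ref{lem:sep} shows that $\tau\ne0$. Only derivatives of $\Phi$ will be used, so the branch is immaterial.

When there is one group, \eqref{eq:tau} is Hirota's formula \cite{Hi}, written in the summation variables $\sigma_j$ instead of $(1+\sigma_j)/2$. His theorem states that $q_p$ solves \eqref{eq:main} with $b=0$ if $\dot a_j=c_j^2$ and $\dot c_j=0$. In general $\tau$ factors over the groups, and $q_p$ is a sum of multisolitons.

For $0<\delta<1$ let $\Od_\delta$ be the set of $p$ such that $\delta\le c_j\le\delta^{-1}$ for all $j$ and, for $i\neq j$,
\[
|c_i-c_j|\ge\delta\ \text{ if $i,j$ lie in the same group},\qquad h|a_i-a_j|\ge\delta\ \text{ otherwise}.
\]
With one group there is no condition on the positions. The \emph{effective equations} are those of \cite{HPZ}:
\begin{equation}\label{eq:eff}
\dot a_j=c_j^2-\p_{c_j}B,\qquad \dot c_j=\p_{a_j}B,\qquad B(p,t)=\frac12\int b\,q_p^2\,dx .
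\end{equation}

\begin{thm}\label{thm:1}
There are positive constants $C$, $\kappa_0$ and $h_0$, depending only on $N,s,\delta$ and $V$, with the following property. Let $h\le h_0$, and let $\bar p(t)\in\Od_\delta$ solve \eqref{eq:eff} for $0\le t\le t_*$, where $t_*\le\kappa_0h^{-1}\log(1/h)$. Suppose that $\nu:=\|u_0-q_{\bar p(0)}\|_s\le h^{3/2}$. Then the solution of \eqref{eq:main} with data $u_0$ satisfies
\[
\|u(t)-q_{\bar p(t)}\|_s\le C\big(h^2+\nu/h\big)e^{Cht},\qquad 0\le t\le t_* .
\]
Moreover, $u(t)=q_{p(t)}+\xi(t)$ for suitable $p(t)$, with $\|\xi(t)\|_s\le C(h^2+\nu)e^{Cht}$.
\end{thm}

The conjecture of \cite{HPZ} is the case of one group and $\nu=0$. The exponent $2$ is optimal; see the end of Section \ref{sec:bound}.

To pass a crossing of scales we regroup the solitons. In the variables $X=hx$ and $T=ht$, the position and scale of each soliton obey, to leading order,
\begin{equation}\label{eq:slow}
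\frac{dA}{dT}=K^2-V(A,T),\qquad \frac{dK}{dT}=K\,\p_XV(A,T).
\end{equation}
Solutions of \eqref{eq:slow} are global, and $K$ keeps its sign. Let $(A_j,K_j)$ be $N$ different solutions with $K_j>0$. By uniqueness they differ at every time. Hence at a \emph{collision}, where $A_i=A_j$ for some $i\ne j$, we have $K_i\ne K_j$ and $\frac d{dT}(A_i-A_j)\ne0$. In particular, collision times are isolated.

Call a partition \emph{admissible} at time $T$ if the $K_j(T)$ are distinct within each group, and $A_i(T)\ne A_j(T)$ whenever $i$ and $j$ lie in different groups. Grouping equal positions always gives an admissible partition, and admissibility persists for nearby times. Let $T_*>0$, and let $\cP_1$ be admissible at time $0$. By compactness we can fix times $0=T_0<\dots<T_n=T_*$ and partitions $\cP_2,\dots,\cP_n$ such that $\cP_k$ is admissible on $[T_{k-1},T_k]$ and none of $T_1,\dots,T_{n-1}$ is a collision time.

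Define $\bar p(t)$ on $[T_{k-1}/h,T_k/h]$ by \eqref{eq:eff} with the partition $\cP_k$. At time $T_k/h$, restart it with the partition $\cP_{k+1}$, keeping the scales $c_j$ and the centres
\begin{equation}\label{eq:centres}
a_j-\frac1{c_j}\sum_{i\ne j}\sgn\big(A_j(T_k)-A_i(T_k)\big)J_{ij}
\end{equation}
unchanged.

\begin{thm}\label{thm:2}
In this setting, suppose that $\bar c_j(0)=K_j(0)+O(h)$, $h\bar a_j(0)=A_j(0)+O(h)$ and $\|u_0-q_{\bar p(0)}\|_s\le h^3$. Then there is a constant $C$ such that, for all small $h$ and all $0\le t\le T_*/h$,
\[
\|u(t)-q_{\bar p(t)}\|_s\le Ch^2,\qquad |\bar c_j(t)-K_j(ht)|+|h\bar a_j(t)-A_j(ht)|\le Ch .
\]
\end{thm}

The constant depends on $T_*$ and on the trajectories, but $T_*$ is arbitrary. For example, if $V=V(X)$ has a positive nondegenerate maximum, then \eqref{eq:slow} has a family of nested closed orbits. Solitons on two of these orbits collide infinitely often, and Theorem \ref{thm:2} covers any finite number of the collisions.

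\begin{proof}[Sketch of Proof and Paper Organization]
Section \ref{sec:geom} compares $q_p$ with a sum of solitons and computes the symplectic form. Section \ref{sec:mod} writes $u=q_p+\xi$ with $\xi$ symplectically orthogonal to the family. In Section \ref{sec:evol} we show that the forcing $\dx(bq)$ is tangent to the family up to $O(h^2)$, uniformly in the positions. This gives \eqref{eq:eff} with an error $O(h^2\|\xi\|_s+\|\xi\|_s^2)$.

In Section \ref{sec:lyap} we construct the Lyapunov functional. Its growth rate is $O(h+\iota)$, where $\iota$ is exponentially small in the distance between the solitons. Section \ref{sec:pos} proves its positivity. In Section \ref{sec:bound} we show that $\int_0^t\iota=O(1+ht)$ and deduce both theorems.
\end{proof}

\section{Geometry of the Multisoliton Family}\label{sec:geom}
From now on $p\in\Od_{\delta/4}$ and $h$ is small. The positive constants $C$ and $\kappa$ depend only on $N,s,\delta,V$ and may change from line to line. Put
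\[
d=\min_{i\ne j}|a_i-a_j|,\qquad E=e^{-\kappa d},
\]
with $E=0$ if $N=1$. We write $h^\infty$ for $e^{-\kappa/h}$.

We write $f=O_j(\lambda)$ if $f$ and each of its derivatives in $(x,c,a)$ are bounded by a constant times $\lambda e^{-\kappa|x-a_j|}$. A sum of such terms is $O_*(\lambda)$. Decreasing $\kappa$ gives three rules. Polynomial factors in $x-a_j$ can be absorbed in $O_j(\lambda)$. A product $O_i(1)O_j(1)$ is $O_i(e^{-\kappa|a_i-a_j|})$. A function which is both $O_j(1)$ and $O_*(E)$ is $O_j(E)$.

A vector $Y$ in parameter space acts as a directional derivative. Set
\[
n_{ji}=\tanh(a_j-a_i),\qquad x_j=a_j-\frac1{c_j}\sum_{i\ne j}n_{ji}J_{ij},\qquad Q_j=\epsilon_jQ_{c_j}(x-x_j).
\]

\begin{lemma}\label{lem:sep}
We have $|\tau|\ge\kappa\prod_j\cosh(y_j/2)$, and the following hold.
\begin{enumerate}
\item[(i)] Regard $\Phi$ as a function of the $y_j$ and $J_{ij}$. Then $\Phi_{y_j}=O_j(1)$ and
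\[
\Phi_{J_{ij}}-n_{ji}\Phi_{y_j}-n_{ij}\Phi_{y_i}=O_i(e^{-\kappa|a_i-a_j|}).
\]
\item[(ii)] $q=\sum_jQ_j+O_*(E)$, and for every vector $Y$,
\[
Y\Phi=\sum_j\Big(\frac{x-x_j}{c_j}\,Yc_j-Yx_j\Big)Q_j+O_*(|Y|E).
\]
\item[(iii)] Each of the functions $Q_j$ and $(x-x_j)Q_j$ has the form $Y\Phi+O_*(E)$ with $|Y|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $\tau\ne0$ for all $y\in\R^N$. It suffices to treat one group. Put $z_j=y_j-\sum_iJ_{ij}$. Expansion in principal minors and Cauchy's determinant formula show that $\tau$ is a nonzero multiple of $\det(I+\iu\mathsf E\mathsf M)$, where
\[
\mathsf E=\operatorname{diag}(\epsilon_j),\qquad \mathsf M_{jk}=\frac{2\sqrt{c_jc_k}}{c_j+c_k}\,e^{(z_j+z_k)/2}.
\]
The matrix $\mathsf M$ is a Gram matrix of exponentials on a half line. Thus $\mathsf{EM}$ has the same eigenvalues as the symmetric matrix $\mathsf M^{1/2}\mathsf E\mathsf M^{1/2}$, and the determinant is not zero.

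Let $m_j=\tanh(y_j/2)$. Then
\[
\hat\tau:=\frac{\tau}{\prod_j2\cosh(y_j/2)}=\sum_\sigma w_\sigma\prod_j\frac{1+\sigma_jm_j}2,
\]
where the $w_\sigma$ depend smoothly on $J$ and not on $y$. On a face of the cube $[-1,1]^N$ some of the $m_j$ equal $\pm1$. There $\hat\tau$ is a nonzero multiple of the function $\tau$ of the remaining indices, with shifted arguments $y_i$. So $\hat\tau$ has no zero on the closed cube, and compactness gives the lower bound. All derivatives of $\hat\tau$ in $(x,c,a)$ are bounded. Since $\p_{y_j}m_j=(1-m_j^2)/2$, we get $\Phi_{y_j}=O_j(1)$.

Fix an ordering of the $a_j$, and let $n^\sharp_{ji}=\pm1$ be the corresponding signs of $a_j-a_i$. If $a_i$ precedes $a_j$, then
\begin{equation}\label{eq:spin}
\sigma_i\sigma_j=n^\sharp_{ji}\sigma_j+n^\sharp_{ij}\sigma_i+1\qquad\text{unless }(\sigma_i,\sigma_j)=(-1,1).
\end{equation}
The exceptional terms of $\hat\tau$ contain the factor $(1-m_i)(1+m_j)$. This factor is $O_i(e^{-\kappa|a_i-a_j|})$, because
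\[
(x-a_i)_++(a_j-x)_+\ge\max\{|x-a_i|,|a_i-a_j|\}.
\]
Now $\Phi_{y_j}$ and $\Phi_{J_{ij}}$ are the imaginary parts of the averages of $\sigma_j$ and $\sigma_i\sigma_j$, weighted by the terms of $\tau$ divided by $\tau$. Hence \eqref{eq:spin} gives (i) with $n^\sharp$ in place of $n$.

Replacing every $\sigma_i\sigma_j$ in \eqref{eq:tau} by the right side of \eqref{eq:spin} produces
\[
\tau^\sharp=e^{\frac12\sum_{i<j}J_{ij}}\prod_j2\cosh\frac12\Big(y_j+\sum_{i\neq j}n^\sharp_{ji}J_{ij}+\tfrac{\iu\pi}2\epsilon_j\Big).
\]
The ratio $\tau/\tau^\sharp$ equals $1+O_*(E)$ and is bounded away from zero. So the derivatives of its logarithm are $O_*(E)$. The argument of the $j$th factor of $\tau^\sharp$ is half an antiderivative of a single soliton. This gives (ii) with $n^\sharp$ in place of $n$. The difference $n_{ji}-n^\sharp_{ji}$ and its derivatives are $O(e^{-|a_i-a_j|})$, so (i) and (ii) follow as stated.

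For (iii), use $\p_{a_k}x_i=\delta_{ik}+O(E)$ and apply (ii) to $-\p_{a_j}$ and to $c_j(\p_{c_j}-\sum_i(\p_{c_j}x_i)\p_{a_i})$.
\end{proof}

The lemma applies to each group separately, so products of terms from different groups are $O_*(h^\infty)$. Let $X_0=\sum_jc_j^2\p_{a_j}$. Hirota's theorem, integrated from $x=-\infty$, gives
\begin{equation}\label{eq:free}
X_0\Phi=-\dx^3\Phi-2(\dx\Phi)^3+O_*(h^\infty),
\end{equation}
with no remainder if there is one group. The symplectic form on the family is $\omega(Y,Y')=\ip{Y\Phi}{Y'q}$.

\begin{lemma}\label{lem:omega}
We have $\omega=\sum_jdc_j\wedge da_j+O(h^\infty)$. The derivatives of the remainder in $p$ are also $O(h^\infty)$.
\end{lemma}

\begin{proof}
It suffices to prove exact equality for one group. Transport $p$, $Y$ and $Y'$ by the flow of $X_0$, which preserves $\sum dc_j\wedge da_j$. By \eqref{eq:free}, both $Y\Phi$ and $Y'\Phi$ solve $v_t=-v_{xxx}-6q^2v_x$. Integration by parts shows that $\omega(Y,Y')$ is constant in time.

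As $t\to\infty$ the transported vectors grow at most linearly, while $E$ decays exponentially. Since $\int Q_c^2\,dx=2c$, Lemma \ref{lem:sep}(ii) gives $\omega=\sum dc_j\wedge dx_j+O(E)$. Up to $O(E)$, the pair $\{i,j\}$ contributes to $\sum dc_j\wedge d(x_j-a_j)$ a multiple of $(c_i\p_{c_i}+c_j\p_{c_j})J_{ij}$. This vanishes because $J_{ij}$ is homogeneous of degree zero. Letting $t\to\infty$ proves the claim.
\end{proof}

\section{Modulation of Solutions}\label{sec:mod}
Let $\p_k$, $1\le k\le2N$, be the coordinate derivatives in $p$, and put $\Phi_k=\p_k\Phi$. We impose the symplectic orthogonality conditions
\begin{equation}\label{eq:orth}
u=q_p+\xi,\qquad \ip\xi{\Phi_k}=0\quad(1\le k\le 2N).
\end{equation}

\begin{prop}\label{prop:dec}
There are $r_0,r_1>0$, independent of $h$, with the following property. If $p_*\in\Od_{\delta/2}$ and $\|u-q_{p_*}\|_0\le r_1$, then exactly one $p$ with $|p-p_*|\le r_0$ satisfies \eqref{eq:orth}. It depends smoothly on $u$, and
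\[
|p-p_*|\le C\max_k|\ip{u-q_{p_*}}{\Phi_k(p_*)}|.
\]
In particular, $|p-p_*|+\|\xi\|_l\le C\|u-q_{p_*}\|_l$ for $0\le l\le s$.
\end{prop}

\begin{proof}
Put $F_k(p)=\ip{u-q_p}{\Phi_k(p)}$. By Lemma \ref{lem:sep}, the derivatives of $\Phi$ are uniformly bounded in $H^{s+1}$. On the ball $|p-p_*|\le r_0$ we therefore have
\[
\p_lF_k=-\omega(\p_k,\p_l)+O(r_0+r_1).
\]
By Lemma \ref{lem:omega}, this is close to a fixed invertible matrix $\mathsf J$. For small $r_0$ and then small $r_1$, the map $p\mapsto p-\mathsf J^{-1}F(p)$ sends the ball into itself and has Lipschitz constant at most $1/2$. Its fixed point satisfies the stated bounds. Smoothness follows from the implicit function theorem.
\end{proof}

\section{Evolution Equations for the Parameters and the Fluctuation}\label{sec:evol}
The vector field in \eqref{eq:eff} is $X_0+X_b$, where
\[
X_b=\sum_j\big((\p_{a_j}B)\,\p_{c_j}-(\p_{c_j}B)\,\p_{a_j}\big).
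\]
The part of the forcing $\dx(bq)$ which it does not account for is $\dx G$, where
\[
G=bq-X_b\Phi .
\]
We will describe $G$ in terms of the even function
\[
g_c(x)=\frac12\Big(x^2+\frac{\pi^2}{12c^2}\Big)Q_c(x).
\]
Since $\int x^2Q_c^2\,dx=\pi^2/(6c)$, it is orthogonal to $(xQ_c)'$. By parity it is also orthogonal to $Q_c'$.

\begin{lemma}\label{lem:force}
The following hold.
\begin{enumerate}
\item[(i)] $X_bc_j=c_jb'(a_j)+O(h^2)$ and $X_ba_j=-b(a_j)+O(h)$. The derivatives of the remainders in $p$ obey the same bounds.
\item[(ii)] $G=O_*(h^2)$, and $\ip G{Yq}=O(h^\infty|Y|)$ for every $Y$.
\item[(iii)] $G=\sum_j\epsilon_jb''(x_j)g_{c_j}(x-x_j)+O(h^3+h^2E)$ in $H^{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:omega} gives $\omega(X_b,Y)=YB+O(h^\infty|Y|)$, and $YB=\ip{bq}{Yq}$. This proves the orthogonality in (ii), also after differentiation in $p$.

We approximate $X_b$ by an explicit field $X_1$. Set $X_1c_j=c_jb'(a_j)$. By homogeneity of $J_{ij}$,
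\[
\lambda_{ij}:=X_1J_{ij}=\big(b'(a_i)-b'(a_j)\big)c_i\p_{c_i}J_{ij}.
\]
This quantity and its derivatives are both $O(h)$ and $O(h^2(1+|a_i-a_j|))$. Set
\[
X_1a_j=-b(a_j)+\frac1{c_j}\sum_{i\ne j}n_{ji}\lambda_{ij}.
\]
With $\ell_j(x)=b(a_j)+b'(a_j)(x-a_j)$, we then have $X_1y_j=c_j\ell_j-\sum_{i\neq j}n_{ji}\lambda_{ij}$. Since $q=\sum_jc_j\Phi_{y_j}$, the chain rule gives
\begin{equation}\label{eq:G1}
G_1:=bq-X_1\Phi=\sum_j(b-\ell_j)c_j\Phi_{y_j}-\sum_{i<j}\lambda_{ij}\big(\Phi_{J_{ij}}-n_{ji}\Phi_{y_j}-n_{ij}\Phi_{y_i}\big).
\end{equation}
By Taylor's formula and Lemma \ref{lem:sep}(i), the first sum is $O_*(h^2)$ and the second is $O_*(h^2E)$.

Next, $G_1-G=(X_b-X_1)\Phi$. Hence $\omega(X_b-X_1,Y)=\ip{G_1}{Yq}+O(h^\infty|Y|)$. It follows that $X_b-X_1$ and its derivatives are $O(h^2)$. This proves (i) and (ii).

For (iii), note that $c_j\Phi_{y_j}=-\p_{a_j}\Phi=Q_j+O_j(E)$ and $|x_j-a_j|\le C$. Expand $b-\ell_j$ to second order in \eqref{eq:G1}, and apply Lemma \ref{lem:sep}(ii) to $X_b-X_1$. In $H^{s+1}$ this yields
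\[
G=\sum_j\Big[\epsilon_jb''(x_j)g_{c_j}(x-x_j)+\big(\alpha_j+\beta_j(x-x_j)\big)Q_j\Big]+O(h^3+h^2E),
\]
with some numbers $\alpha_j,\beta_j=O(h^2)$. By (ii) and Lemma \ref{lem:sep}(iii), the pairings of $G$ with $\dx Q_j$ and $\dx((x-x_j)Q_j)$ are $O(h^2E+h^\infty)$. Now use the orthogonality properties of $g_c$, parity, and $\ip{Q_c}{(xQ_c)'}=-\ip{xQ_c}{Q_c'}=c$. They give $\alpha_j,\beta_j=O(h^3+h^2E)$.
\end{proof}

In the rest of this section and in Sections \ref{sec:lyap} and \ref{sec:pos}, $u$ solves \eqref{eq:main} and is decomposed as in \eqref{eq:orth} on a time interval on which
\begin{equation}\label{eq:boot}
p(t)\in\Od_{\delta/2},\qquad \|\xi(t)\|_s\le h .
\end{equation}
Let $Z=\dot p-X_0-X_b$ be the error in the effective equations. Substituting $u=q+\xi$ in \eqref{eq:main} and using \eqref{eq:free}, we obtain
\begin{equation}\label{eq:xi}
\p_t\xi=-\dx\big(\xi_{xx}+6q^2\xi-b\xi+6q\xi^2+2\xi^3\big)+\dx(G-Z\Phi)+O_*(h^\infty).
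\end{equation}

\begin{prop}\label{prop:Z}
We have $|Z|\le C(h^2\|\xi\|_s+\|\xi\|_s^2+h^\infty)$. Consequently,
\begin{equation}\label{eq:rough}
\dot c_j=O(h),\qquad \dot a_j=c_j^2-b(a_j)+O(h),\qquad \dot x_j=c_j^2-b(x_j)+O(h+E).
\end{equation}
\end{prop}

\begin{proof}
Differentiate \eqref{eq:orth} in time, and use \eqref{eq:xi} and Lemma \ref{lem:force}(ii). This gives
\begin{align*}
\omega(Z,\p_k)+\ip\xi{Z\Phi_k}={}&-\ip\xi{(X_0+\dx^3+6q^2\dx)\Phi_k}+\ip\xi{(b\dx-X_b)\Phi_k}\\
&+O(\|\xi\|_s^2+h^\infty).
\end{align*}
Applying $\p_k$ to \eqref{eq:free} and to the definition of $G$ gives
\[
(X_0+\dx^3+6q^2\dx)\Phi_k=-[\p_k,X_0]\Phi+O_*(h^\infty),
\]
\[
(b\dx-X_b)\Phi_k=\p_kG+[\p_k,X_b]\Phi .
\]
The commutators are vectors in parameter space, so their contributions vanish by \eqref{eq:orth}. Also $\p_kG=O_*(h^2)$. Inverting $\omega+O(\|\xi\|_s)$ proves the bound on $Z$. Lemma \ref{lem:force}(i) and the definition of $x_j$ then give \eqref{eq:rough}.
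\end{proof}

\section{The Lyapunov Functional}\label{sec:lyap}
We begin with one soliton $Q=Q_c$, where $\delta/4\le c\le4/\delta$. Put
\[
\theta=c\tanh(cx),\qquad D_\pm=\dx\pm\theta,\qquad L=-\dx^2+c^2-6Q^2 .
\]
Then $\theta'=Q^2$, $\theta^2=c^2-Q^2$ and $Q'=-\theta Q$. Define
\[
\cG f=(\dx+c)^{-1}\Big(\frac{c-\theta}{2c}f\Big)+(\dx-c)^{-1}\Big(\frac{c+\theta}{2c}f\Big).
\]
Explicitly,
\[
\cG f=\cosh(cx)\int_{-\infty}^x\sech(cy)f(y)\,dy-\frac{e^{cx}}{2c}\ip Qf,
\]
and therefore
\[
D_-\cG f=f-\frac{\ip Qf}{2c}\,Q .
\]
The operator $D_-$ is injective on $H^1$, and its range is orthogonal to $Q$. Hence $\cG D_-=I$ and $\cG Q=0$. The map $D_+\cG$ is the linearized B\"acklund transformation which removes the soliton. Our correction is the symmetric form
\[
S(f,g)=\ip{D_+\cG f}{D_+\cG g}_s-\ip{D_-\cG f}{D_-\cG g}_s .
\]

\begin{lemma}\label{lem:S}
Let $w=\sech(\delta x/8)$. Then
\begin{equation}\label{eq:Sloc}
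|S(f,g)|+|\p_cS(f,g)|\le C\|wf\|_{s-1}\|wg\|_{s-1},
\end{equation}
and for $f\in H^{s+3}$,
\begin{equation}\label{eq:Scons}
S(f,\dx Lf)=6\ip f{\dx(Q^2f)}_s+O\big(|\ip fQ|\,\|f\|_s\big).
\end{equation}
\end{lemma}

\begin{proof}
With $\varphi=\cG f$ and $\psi=\cG g$ we have $S(f,g)=2\ip{\varphi'}{\theta\psi}_s+2\ip{\theta\varphi}{\psi'}_s$. The terms in which $\theta$ is not differentiated add up to $-2\sum_{k\le s}\int\theta'\,\dx^k\varphi\,\dx^k\psi\,dx$. In the other terms, one integration by parts leaves at most $s$ derivatives on each of $\varphi$ and $\psi$. All coefficients are then derivatives of $\theta$. They and their $c$-derivatives are $O(w^2)$. The kernels of $(\dx\pm c)^{-1}$ decay at the rate $c>\delta/8$, so
\[
\|w\cG f\|_s+\|w(\p_c\cG)f\|_s\le C\|wf\|_{s-1}.
\]
This proves \eqref{eq:Sloc}.

Let $\cA=\dx^3+(3Q^2-c^2)\dx-3\theta Q^2$. We claim that
\begin{equation}\label{eq:inter}
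(\dx^3-c^2\dx)D_+=D_+\cA,\qquad -\dx LD_-=D_-\cA .
\end{equation}
Indeed, with the upper and lower signs respectively, both sides expand to
\[
\dx^4\pm\theta\dx^3+(3Q^2-c^2)\dx^2+\big({-9}\theta Q^2\pm\theta(3Q^2-c^2)\big)\dx-3Q^4+(6\mp3)\theta^2Q^2 .
\]
If $f\perp Q$, then $f=D_-\varphi$ and $\cG\dx Lf=-\cA\varphi$. Hence
\[
S(f,\dx Lf)=-\ip{D_+\varphi}{(\dx^3-c^2\dx)D_+\varphi}_s-\ip f{\dx Lf}_s=6\ip f{\dx(Q^2f)}_s .
\]
Adding $\alpha Q$ to $f$ changes each side by $O(|\alpha|\,\|f\|_s+\alpha^2)$. This proves \eqref{eq:Scons}.
\end{proof}

Next we remove the leading part of $G$. The kernel of $L$ is spanned by $Q'$, and its essential spectrum is $[c^2,\infty)$. So there is a unique even decaying solution $\rho_c$ of
\[
L\rho_c=-g_c .
\]
It decays exponentially with all its derivatives, and $\rho_c(x)=c^{-3}\rho_1(cx)$. Since $L(xQ)'=-2c^2Q$ and $g_c\perp(xQ)'$, we have $\rho_c\perp Q$. By parity, $\rho_c\perp xQ$. Define
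\[
\rho=\sum_j\epsilon_jb''(x_j)\rho_{c_j}(x-x_j),\qquad \eta=\xi-\rho .
\]
Then $\|\rho\|_s\le Ch^2$ and $\|\eta\|_s\le Ch$. By \eqref{eq:orth} and Lemma \ref{lem:sep}(iii),
\begin{equation}\label{eq:almost}
|\ip\eta{Q_j}|+|\ip\eta{(x-x_j)Q_j}|\le CE(\|\eta\|_s+h^2).
\end{equation}

Let $S_j$, $L_j$ and $w_j$ denote $S$, $L$ and $w$ with scale $c_j$, translated to $x_j$. Put
\[
\iota=\sum_{i<j}\sech\big(\gamma(a_i-a_j)\big).
\]
Only finitely many exponents $\kappa$ occur in the quantities $E$ that we use. We fix $\gamma>0$ below all of them, so that $E\le\iota$. The Lyapunov functional is
\[
\Gamma=(1+M\iota)\|\eta\|_s^2+\sum_jS_j(\eta,\eta),
\]
where the constant $M$ is fixed in Section \ref{sec:pos}.

\begin{lemma}\label{lem:dGamma}
We have $|\dot\Gamma|\le C(h+\iota)(\|\eta\|_s^2+h^4)$.
\end{lemma}

\begin{proof}
Write $\Lambda=(h+\iota)(\|\eta\|_s+h^2)$. By \eqref{eq:xi},
\begin{equation}\label{eq:eta}
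\p_t\eta=-\eta_{xxx}+b\eta_x-6\sum_j\dx(Q_j^2\eta)+P,
\end{equation}
where
\begin{align*}
P&=b'\eta-\dx\big(W\eta+6(q+\rho)\eta^2+2\eta^3\big)+r,\\
W&=6(q+\rho)^2-6\sum_jQ_j^2=O_*(E+h^2),\\
r&=-\p_t\rho-\dx\big(\rho_{xx}+2(q+\rho)^3-2q^3-b\rho-G+Z\Phi\big)+O_*(h^\infty).
\end{align*}
By \eqref{eq:rough} and Lemma \ref{lem:sep}(ii), we have in $H^s$
\[
r=\dx\Big(\sum_j\epsilon_jb''(x_j)(L\rho_{c_j})(x-x_j)+G\Big)+O(h^3+h^2E+|Z|).
\]
The displayed terms cancel up to the same error, by Lemma \ref{lem:force}(iii). Proposition \ref{prop:Z} and \eqref{eq:boot} give $|Z|\le C\Lambda$. Thus $\|r\|_s\le C\Lambda$. Lemma \ref{lem:nonlin} in the Appendix and $\|\eta\|_s\le Ch$ now imply
\[
\|P\|_{s-1}\le C\Lambda,\qquad |\ip\eta{b\eta_x+P}_s|\le C\Lambda\|\eta\|_s .
\]
Therefore
\begin{equation}\label{eq:dnorm}
\frac d{dt}\|\eta\|_s^2=-12\sum_j\ip\eta{\dx(Q_j^2\eta)}_s+O(\Lambda\|\eta\|_s).
\end{equation}

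For the corrections, \eqref{eq:Sloc} and $\dot c_j=O(h)$ give
\[
\frac d{dt}S_j(\eta,\eta)=2S_j(\eta,\p_t\eta+\dot x_j\eta_x)+O(h\|\eta\|_s^2).
\]
By \eqref{eq:eta}, $\p_t\eta+\dot x_j\eta_x=\dx L_j\eta+f_j$, where
\[
f_j=(\dot x_j-c_j^2+b)\eta_x-6\sum_{i\ne j}\dx(Q_i^2\eta)+P .
\]
By \eqref{eq:rough}, the coefficient of $\eta_x$ is $O(h(1+|x-x_j|)+E)$, and its $x$-derivatives are $O(h)$. Also $w_jQ_i^2$ and its derivatives are $O(E)$ for $i\ne j$. Hence $\|w_jf_j\|_{s-1}\le C\Lambda$. Lemma \ref{lem:S} and \eqref{eq:almost} then give
\[
\frac d{dt}S_j(\eta,\eta)=12\ip\eta{\dx(Q_j^2\eta)}_s+O(\Lambda\|\eta\|_s).
\]
The main terms cancel those in \eqref{eq:dnorm}.

Finally, $|\dot\iota|\le C\iota$, and the right side of \eqref{eq:dnorm} is $O(\|\eta\|_s^2+\Lambda\|\eta\|_s)$ by Lemma \ref{lem:nonlin}. So the derivative of $M\iota\|\eta\|_s^2$ is also $O(\Lambda\|\eta\|_s)$.
\end{proof}

\section{Strict Positivity of the Lyapunov Functional}\label{sec:pos}
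\begin{prop}\label{prop:pos}
If $M$ is large enough, then $\kappa\|\eta\|_s^2-Ch^4\le\Gamma\le C\|\eta\|_s^2$.
\end{prop}

\begin{proof}
The upper bound follows from \eqref{eq:Sloc}. For the lower bound we first show that, for one soliton,
\begin{equation}\label{eq:pos1}
\|f\|_s^2+S(f,f)\ge\kappa\|f\|_s^2-C\big(\ip fQ^2+\ip f{xQ}^2\big).
\end{equation}
If $f\perp Q$, then $f=D_-\varphi$ with $\varphi=\cG f$, and the left side equals $\|D_+\varphi\|_s^2$. The nonnegative operator $D_+^*D_+=-\dx^2+c^2-2Q^2$ has kernel spanned by $Q$ and essential spectrum $[c^2,\infty)$. Write $\varphi=\varphi_1+\alpha Q$ with $\varphi_1\perp Q$. The spectral gap and the equation $\varphi_1'=D_+\varphi-\theta\varphi_1$ give $\|\varphi_1\|_{s+1}\le C\|D_+\varphi\|_s$. Since $\ip{D_-Q}{xQ}=-2c$, we also have $|\alpha|\le C(|\ip f{xQ}|+\|\varphi_1\|_1)$. This proves \eqref{eq:pos1} for $f\perp Q$. The general case follows by splitting off a multiple of $Q$ and using Young's inequality. The constants are uniform in $c$ by scaling. For $N=1$ the proposition now follows from \eqref{eq:almost}.

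Let $N\ge2$, and suppose that $d\ge R$ with $R$ large. Choose smooth functions $\chi_j$ with $\sum\chi_j^2=1$, with $\chi_j=1$ for $|x-x_j|\le d/4$, and with derivatives $O(1/d)$. Then
\[
\|\eta\|_s^2=\sum_j\|\chi_j\eta\|_s^2+O(R^{-1})\|\eta\|_s^2,
\]
and by \eqref{eq:Sloc},
\[
S_j(\eta,\eta)=S_j(\chi_j\eta,\chi_j\eta)+O(e^{-\kappa R})\|\eta\|_s^2 .
\]
By \eqref{eq:almost}, the pairings of $\chi_j\eta$ with $Q_j$ and $(x-x_j)Q_j$ are $O(e^{-\kappa R}\|\eta\|_s+h^2)$. Apply \eqref{eq:pos1} to each $\chi_j\eta$ and sum. For a fixed large $R$ this gives the lower bound, for any $M\ge0$.

If $d\le R$, then $\iota\ge\sech(\gamma R)$. We choose $M$ so large that $M\sech(\gamma R)\|\eta\|_s^2\ge\sum_j|S_j(\eta,\eta)|$.
\end{proof}

\section{Bound on the Fluctuation}\label{sec:bound}
Let $\bar p(t)\in\Od_\delta$ solve \eqref{eq:eff} on $[0,t_*]$, and suppose that $u(0)$ is decomposed as in \eqref{eq:orth}. Put
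\[
\Delta(t)=|a(t)-\bar a(t)|+h^{-1}|c(t)-\bar c(t)|,\qquad \alpha=\|\xi(0)\|_s+h^2 .
\]

\begin{prop}\label{prop:bound}
There is a constant $C_1\ge1$ such that the solution and its decomposition exist on $[0,t_*]$, and
\[
\|\xi(t)\|_s\le C_1\alpha e^{C_1ht},\qquad \Delta(t)\le C_1\big(\Delta(0)+h^{-2}\alpha^2\big)e^{C_1ht},
\]
provided that at $t=t_*$ the right sides are smaller than $h$ and $1$, respectively.
\end{prop}

\begin{proof}
Work on the maximal subinterval on which the decomposition exists with $\|\xi\|_s\le h$ and $\Delta\le1$. There \eqref{eq:boot} holds.

We first bound the time spent in collisions. Let $e=a_i-a_j$. If $i$ and $j$ lie in different groups, then $\sech(\gamma e)=O(h^\infty)$. Otherwise $c_i^2-c_j^2$ has a fixed sign, which we take to be positive, and it is at least $\delta^2/2$. By \eqref{eq:rough}, $\dot e\ge\delta^2/2-Ch(1+|e|)$. Hence
\[
\frac d{dt}\arctan\sinh(\gamma e)=\gamma\dot e\sech(\gamma e)\ge\frac{\gamma\delta^2}2\sech(\gamma e)-Ch .
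\]
The arctangent is bounded, so
\[
\int_0^t\iota\,dt'\le C(1+ht).
\]
By Proposition \ref{prop:pos}, $\Gamma+C'h^4$ is comparable to $\|\eta\|_s^2+h^4$ for a suitable $C'$. Lemma \ref{lem:dGamma} and Gronwall's inequality give $\|\eta\|_s\le C\alpha e^{Cht}$. The same bound follows for $\xi=\eta+\rho$.

Proposition \ref{prop:Z} now gives $|Z|\le C\alpha^2e^{Cht}$. The segment from $p$ to $\bar p$ lies in $\Od_{\delta/2}$, so Lemma \ref{lem:force}(i) gives
\begin{align*}
|\dot a-\dot{\bar a}|&\le C\big(|c-\bar c|+h|a-\bar a|+|Z|\big),\\
|\dot c-\dot{\bar c}|&\le C\big(h|c-\bar c|+h^2|a-\bar a|+|Z|\big).
\end{align*}
Thus $\dot\Delta\le Ch\Delta+C|Z|/h$ almost everywhere, which yields the bound on $\Delta$.

Under the proviso, the two bounds are strictly better than those assumed. By the local theory and Proposition \ref{prop:dec}, the subinterval is all of $[0,t_*]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
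Proposition \ref{prop:dec} gives $\alpha\le C(\nu+h^2)$ and $\Delta(0)\le C\nu/h$. Since $\nu\le h^{3/2}$,
\[
\alpha\le Ch^{3/2},\qquad \Delta(0)+h^{-2}\alpha^2\le C(h^2+\nu/h)\le Ch^{1/2}.
\]
With $\kappa_0=1/(4C_1)$, the proviso of Proposition \ref{prop:bound} holds for small $h$. The theorem follows because $\|q_p-q_{\bar p}\|_s\le C\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Choose $\delta$ so that, for each $k$, the point with $c_j=K_j(T)$ and $a_j=A_j(T)/h$ lies in the set $\Od_{2\delta}$ of $\cP_k$ for all $T\in[T_{k-1},T_k]$. By Lemma \ref{lem:force}(i), the pair $(h\bar a_j,\bar c_j)$ solves \eqref{eq:slow} in the slow time up to $O(h)$, as long as $\bar p\in\Od_\delta$. Each restart changes $h\bar a_j$ by $O(h)$. Gronwall's inequality and continuity show that $\bar p$ stays in $\Od_\delta$ and give the second estimate of the theorem.

We show by induction on $k$ that $\|\xi\|_s+\Delta=O(h^2)$ on the $k$th interval. This holds at $t=0$ by Proposition \ref{prop:dec}. Proposition \ref{prop:bound}, with the origin of time shifted, propagates it across each interval.

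It remains to consider a restart. At time $T_k/h$ all the $A_j$ are distinct, so $E=O(h^\infty)$, and $x_j$ equals the centre \eqref{eq:centres} up to $O(h^\infty)$. Apply the restart rule to $p$ as well as to $\bar p$. It has the form $(c,a)\mapsto(c,a+f(c))$ with $f$ smooth, so it changes $\Delta$ by a bounded factor. By Lemma \ref{lem:sep}(ii), applied to both partitions, it changes $q_p$ by $O_*(h^\infty)$. It also changes $Y\Phi$ by $O_*(h^\infty|Y|)$, when $Y$ is transported by the same map. The conditions \eqref{eq:orth} for the new partition therefore hold up to $O(h^\infty)$. By Proposition \ref{prop:dec}, a change of the parameters by $O(h^\infty)$ restores them exactly. This completes the induction, and the first estimate follows.
\end{proof}

\noindent\emph{Remark.} The exponent $2$ in Theorem \ref{thm:1} cannot be improved. Suppose that $\nu=0$, $t_*\ge1$, $d(0)\ge\delta/h$ and $|\p_X^2V(ha_1(0),0)|\ge\delta$. Pair \eqref{eq:xi} with the fixed function $\phi=\epsilon_1g'_{c_1(0)}(x-x_1(0))$. Lemma \ref{lem:force}(iii) gives, for $t\le1$,
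\[
\frac d{dt}\ip\xi\phi=b''(x_1)\big(\|\phi\|_0^2+O(t)\big)+O(\|\xi\|_0+h^3).
\]
Integration over a short fixed interval shows that $\sup_{t\le1}\|\xi\|_0\ge\kappa h^2$. By Proposition \ref{prop:dec}, a lower bound of the same order holds for $\sup_{t\le1}\|u-q_{\bar p}\|_0$.

\appendix
\section{Estimates of Nonlinear Remainders}
\begin{lemma}\label{lem:nonlin}
Let $s\ge2$, $\eta\in H^{s+1}$ and $n\in\{1,2,3\}$. Then
\[
\|\dx(F\eta^n)\|_{s-1}\le C\|F\|_{W^{s+1,\infty}}\|\eta\|_s^n,
\]
\[
|\ip\eta{\dx(F\eta^n)}_s|\le C\|F\|_{W^{s+1,\infty}}\|\eta\|_s^{n+1},\qquad |\ip\eta{b\eta_x}_s|\le Ch\|\eta\|_s^2 .
\]
\end{lemma}

\begin{proof}
The first bound holds because $H^s$ is an algebra. For the second, expand $\dx^{k+1}(F\eta^n)$ for $k\le s$. The term $nF\eta^{n-1}\dx^{k+1}\eta$, paired with $\dx^k\eta$, gives
\[
-\frac n2\int(F\eta^{n-1})_x(\dx^k\eta)^2\,dx .
\]
This is controlled because $H^2\subset W^{1,\infty}$. In every other term each factor $\eta$ carries at most $s$ derivatives, and at most one carries exactly $s$, since $2s>s+1$. We estimate a factor with the most derivatives in $L^2$ and the others in $L^\infty$. The same argument proves the third bound, because each resulting term contains a derivative of $b$.
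\end{proof}

\end{document}
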